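\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tp}{\tilde p}
\newcommand{\fin}{\hfill $//$\medskip}

\title{Optimal heat kernel estimates for the critical Hardy operator on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, in every dimension $N\geq 3$, the best constant in the estimate of Barbatis, Filippas and Tertikas for the heat kernel of $-\Delta-((N-2)/2)^2|x|^{-2}$. It is the constant of the free heat kernel precisely when $N\leq 4$. We also determine the kernel up to a multiplicative constant, for all times and on an arbitrary bounded domain, and we characterize the domains on which it is comparable to the Dirichlet heat kernel times an explicit factor.
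\end{abstract}

\section{Introduction}

This paper deals with the heat kernel $K(t,x,y)$ of the operator
\[
Hu=-\Delta u-\frac{\lambda}{|x|^2}u,\quad u|_{\partial\Omega}=0,\qquad 0<\lambda\leq\Bigl(\frac{N-2}{2}\Bigr)^2,
\]
where $\Omega\subset\R^N$, $N\geq3$, is a bounded domain and $0\in\Omega$. Following work of Milman and Semenov \cite{MS} on subcritical values of $\lambda$, Barbatis, Filippas and Tertikas \cite[Theorem 4.2]{BFT} proved that at the critical value
\begin{equation}
K(t,x,y)\leq c\,t^{-\frac N2}|x|^{-\frac{N-2}{2}}|y|^{-\frac{N-2}{2}},\quad t>0,\ x,y\in\Omega,
\label{eq:bft}
\end{equation}
without any assumption on $\partial\Omega$. We answer two questions about (\ref{eq:bft}). What is the best constant $c$? And what should replace the right-hand side if it is to be a lower bound as well?

On smooth domains, two-sided estimates were obtained by Filippas, Moschini and Tertikas \cite{FMT1,FMT2}; see Barbatis, Gkikas and Tertikas \cite{BGT} for singularities along submanifolds, Ishige, Kabeya and Ouhabaz \cite{IKO} for $\R^N$, and Huang and Zhang \cite{HZ} for upper bounds on cones. The Gaussian factors in these two-sided estimates differ, so the ratio of the upper to the lower bound is unbounded as $|x-y|^2/t\to\infty$. Best constants are known for the associated Hardy-Sobolev inequalities, by work of Adimurthi, Filippas and Tertikas \cite{AFT} and of Barbatis and Tertikas \cite{BT}. As far as we know, the best constant in (\ref{eq:bft}) has not been found in any dimension.

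Let $D=\sup_\Omega|x|$. In Theorem \ref{thm:best} we show that for the critical $\lambda$
\begin{equation}
K(t,x,y)\leq\max\{1,\kappa_N\}\,(4\pi t)^{-\frac N2}\Bigl(\frac{D^2}{|x||y|}\Bigr)^{\frac{N-2}{2}},
\label{eq:i1}
\end{equation}
where, with $j_1<j_2<\ldots$ the positive zeros of the Bessel function $J_0$,
\begin{equation}
\kappa_N=\Gamma\Bigl(\frac N2\Bigr)\sup_{t>0}\,(4t)^{\frac N2}\sum_{k=1}^\infty\frac{e^{-j_k^2t}}{J_1(j_k)^2}.
\label{eq:kappa}
\end{equation}
For $N=3,4$ we have $\kappa_N<1$, and the constant in (\ref{eq:i1}) is the best one for {\em every} bounded domain. For $N\geq5$ we have $\kappa_N>1$ (numerically $\kappa_5\approx1.59$, $\kappa_6\approx3.30$), and the constant is the best one for balls centered at zero.

For the second question we compare $K$ with the Dirichlet heat kernel $p$ of the Laplacian on $\Omega$. Let $\alpha$ be the smaller root of $\alpha(N-2-\alpha)=\lambda$, and write $\asymp$ when the ratio of two quantities lies between two positive constants. The natural statement, with no loss in either the Gaussian or the boundary decay, is the product formula
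\begin{equation}
K(t,x,y)\asymp\Bigl(1+\frac{t}{|x||y|}\Bigr)^{\alpha}p(t,x,y),\quad 0<t\leq T,\ x,y\in\Omega.
\label{eq:prod}
\end{equation}
We prove that its upper half is valid in every bounded domain (Theorem \ref{thm:two}). The lower half holds if and only if $p(2t,0,y)\leq e^{C/t}p(t,0,y)$ for small $t$, uniformly in $y$ (Theorem \ref{thm:prod}). This condition is satisfied by all inner uniform domains, in particular by Lipschitz ones, but not by all bounded domains (Proposition \ref{prop:ex}). Formula (\ref{eq:prod}) can only fail when one point, say $x$, is near the origin and the other is not. There, in every bounded domain,
\[
K(t,x,y)\asymp p(t,x,y)+|x|^{-\alpha}\int_0^t\sigma^{\frac\alpha2-1}p(t-\sigma,x,y)\,d\sigma,\quad 0<t\leq1 .
\]
Theorem \ref{thm:two} gives a version of this for all $t>0$.

Sobolev inequalities play no part in our proofs. For (\ref{eq:i1}) we write the kernel of the ball as an average of heat traces of the sphere, and compare it with Dirichlet kernels of balls in other dimensions. The averaging formula is a form of the classical skew-product decomposition of Brownian motion, and the reduction of the critical operator to the unit disc goes back to Brezis and V\'azquez \cite{BV}. The two-sided estimates come from stopping Brownian motion on a sphere around the origin.

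Section 2 collects the auxiliary inequalities, which are used in Section 3 to compute the best constant. Section 4 contains the two-sided estimates on arbitrary domains, and Section 5 is devoted to the product formula.

\section{Auxiliary results}

We set $a=(N-2)/2$, $V(x)=\lambda|x|^{-2}$ and $g(t,x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and we denote by $B_R$ the ball of radius $R$ centered at zero. As in \cite{BFT}, $H$ is the Friedrichs extension from $C_c^\infty(\Omega\setminus\{0\})$, and $K$ is evaluated only at points different from zero. The kernel $K$ is the increasing limit of the kernels for the potentials $V_n=\min\{V,n\}$. It is therefore given by the Feynman-Kac formula, it increases with $\Omega$, and $K\geq p$. If $E$ is the bottom of the spectrum of $H$, then
\begin{equation}
K(t,x,y)^2\leq K(t,x,x)K(t,y,y),\qquad K(t+s,x,x)\leq e^{-Es}K(t,x,x).
\label{eq:sg}
\end{equation}
The same is true of the other symmetric kernels below. For the facts about Bessel functions we refer to \cite{W}.

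\subsection{Separation of variables}

For $\nu\geq0$ let $L_\nu$ be the Friedrichs extension of $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ in $L^2((0,1),r\,dr)$, and let $q_\nu(t,r)$ be its heat kernel at the diagonal point $(r,r)$. Comparison with the half-line gives
\begin{equation}
q_\nu(t,r)\leq\frac1{2t}e^{-z}I_\nu(z),\qquad z=\frac{r^2}{2t}.
\label{eq:half}
\end{equation}
Now regard $\nu^2r^{-2}$ as a potential added to $L_0$. Since $r^{-2}\geq1$, the Feynman-Kac formula provides a finite positive measure $\mu=\mu_{t,r}$ on $[t,\infty)$, independent of $\nu$, such that
\begin{equation}
q_\nu(t,r)=\int e^{-\nu^2A}\,d\mu(A).
\label{eq:mu}
\end{equation}

Let $n\geq2$ and $b=(n-2)/2$. We denote by $m_\ell(n)$ the dimension of the space of spherical harmonics of degree $\ell$ on $S^{n-1}$, and by
\[
\Theta_n(A)=\sum_{\ell\geq0}m_\ell(n)e^{-\ell(\ell+2b)A}
\]
the heat trace of $S^{n-1}$. In particular
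\[
\Theta_2(A)=1+2\sum_{k\geq1}e^{-k^2A},\qquad \Theta_4(A)=\sum_{k\geq1}k^2e^{-(k^2-1)A}.
\]
On functions $r^{-b}v(r)Y_\ell$, with $Y_\ell$ a spherical harmonic of degree $\ell$, the operator $-\Delta-\lambda|x|^{-2}$ acts as $L_\nu$ with $\nu^2=\ell(\ell+2b)+b^2-\lambda$. Hence its heat kernel in the unit ball of $\R^n$, at $x=y$ with $|x|=r$, equals
\begin{equation}
\frac{\Gamma(b+1)}{2\pi^{b+1}}\,r^{-2b}\int e^{-(b^2-\lambda)A}\,\Theta_n(A)\,d\mu(A).
\label{eq:sep}
\end{equation}
When $\lambda=0$ this is at most the Dirichlet kernel of the nearest tangent half-space. Thus for every $n\geq2$
\begin{equation}
\frac12\Gamma(b+1)(4t)^{b+1}\int e^{-b^2A}\Theta_n\,d\mu\leq r^{2b}\bigl(1-e^{-(1-r)^2/t}\bigr).
\label{eq:flat}
\end{equation}

\subsection{The constant $\kappa_N$}

With $c_k=2/J_1(j_k)^2$ we have
\begin{equation}
q_0(t,r)=\sum_{k\geq1}c_kJ_0(j_kr)^2e^{-j_k^2t},\qquad
\kappa_N=\sup_{t>0}\,\frac12\Gamma(a+1)(4t)^{a+1}q_0(t,0).
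\label{eq:q0}
\end{equation}
We write $j=j_1$, and $j_*$ for the first positive zero of $J_1$. The only tabulated values we need are
\[
j=2.40482\ldots,\qquad j_2=5.52007\ldots,\qquad j_*=3.83170\ldots,\qquad c_1=7.4207\ldots
\]

\begin{lemma}
{\rm (i)} $\kappa_3<1$ and $\kappa_4<1$.\\
{\rm (ii)} If $N\geq5$ then $\kappa_N\geq\max\{3/2,\ \Gamma(a+1),\ (2a/e)^a\}$.
\label{lem:kappa}
\end{lemma}
{\em Proof.} (i) The supremum in (\ref{eq:q0}) is attained. For $t\leq1/4$ the function there is less than $\Gamma(a+1)(4t)^a\leq1$, because $q_0(t,0)<1/(2t)$. For $t\geq1/4$ we use $j_2^2>30$ to get
\[
\sum_{k\geq2}c_ke^{-j_k^2t}\leq e^{-30(t-1/30)}q_0(1/30,0)\leq15e^{1-30t}\leq0.1\,e^{-j^2t}.
\]
So $q_0(t,0)\leq7.53\,e^{-j^2t}$. Since $t^se^{-j^2t}\leq(s/(ej^2))^s$, the function is then less than $0.79$ if $N=3$ and less than $0.98$ if $N=4$.

(ii) Taking $t=1/2$ and keeping the first term of the series, we find
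\[
\kappa_N\geq c_1e^{-j^2/2}\,2^a\Gamma(a+1)\geq0.41\cdot2^a\Gamma(a+1).
\]
The three bounds follow from $a\geq3/2$ and $\Gamma(a+1)\geq\sqrt{2\pi a}\,(a/e)^a$, together with $\Gamma(a+1)\geq\Gamma(5/2)>1.32$. \fin

\subsection{Heat traces of spheres}

From now on $m_\ell=m_\ell(N)$.

\begin{lemma}
Let $\ell\geq1$.\\
{\rm (i)} If $N\geq5$ then $m_\ell\leq N\ell a^{\ell-1}$.\\
{\rm (ii)} For all $N\geq3$ we have $m_\ell e^{-a\ell/2}\leq3.6$.
\label{lem:mult}
\end{lemma}
{\em Proof.} (i) We have $m_1=N$ and, since $a\geq3/2$,
\[
\frac{m_{\ell+1}}{a\,m_\ell}=\frac{\ell+1+a}{\ell+a}\cdot\frac{\ell+2a}{a(\ell+1)}
\leq\frac{2\ell+5}{2\ell+3}\cdot\frac{2(\ell+3)}{3(\ell+1)}\leq\frac{\ell+1}{\ell}.
\]
The last step amounts to $\ell(2\ell+3)(\ell-2)+9\geq0$.

(ii) Maximizing over real $\ell$ gives $(2\ell+1)e^{-\ell/4}\leq8e^{-7/8}<3.4$ for $N=3$ and $(\ell+1)^2e^{-\ell/2}\leq16e^{-3/2}<3.6$ for $N=4$. For $N\geq5$, part (i) gives
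\[
m_\ell e^{-a\ell/2}\leq\frac Na\,\ell\,(ae^{-a/2})^\ell\leq\frac{N}{ea(a/2-\log a)}.
\]
This is less than $3.56$ for $N=5$, and at most $3/(e(1-\log2))<3.597$ for $N\geq6$. \fin

\begin{lemma}
For all $A>0$ we have
\begin{align}
&\tfrac\pi4\,\Theta_3^2\leq\Theta_2\,(\Theta_2+e^{-A}\Theta_4),\label{eq:t3}\\
&\Theta_4\leq\Theta_2+e^{-A}\Theta_4,\label{eq:t4}\\
&\Theta_N\leq\Theta_2+\kappa_Ne^{-a^2A}\Theta_N,\qquad N\geq5.\label{eq:t5}
\end{align}
\end{lemma}
{\em Proof.} The interval $[\ell^2-\frac12,(\ell+1)^2-\frac12]$ has length $2\ell+1$ and midpoint $\ell(\ell+1)$. By the convexity of $u\mapsto e^{-uA}$,
\[
\Theta_3=1+\sum_{\ell\geq1}(2\ell+1)e^{-\ell(\ell+1)A}\leq1+\int_{1/2}^\infty e^{-uA}du=1+\frac{e^{-A/2}}A.
\]
On a complete $d$-dimensional manifold of non-negative Ricci curvature the diagonal of the heat kernel at time $A$ is at least $(4\pi A)^{-d/2}$ \cite{CY}. Applied to $S^1$ and $S^3$, this gives $\Theta_2\geq\sqrt{\pi/A}$ and $\Theta_4\geq\frac14\sqrt\pi A^{-3/2}$. Hence $\Theta_2\Theta_4\geq\pi/(4A^2)$. Considering $A\leq3$ and $A\geq3$ separately, we also find
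\[
\frac\pi4\Bigl(1+\frac{2e^{-A/2}}A\Bigr)\leq\max\Bigl\{\frac\pi A,1\Bigr\}\leq\Theta_2^2 .
\]
Squaring the bound for $\Theta_3$ now yields (\ref{eq:t3}).

Next let $s_k=k^2/(2k-1)$, so that $s_1=1$ and $s_{k+1}-s_k\leq1/2$. By convexity again, and summation by parts,
\[
(1-e^{-A})\Theta_4\leq\sum_{k\geq1}s_k\bigl(e^{-(k-1)^2A}-e^{-k^2A}\bigr)\leq1+\frac12\sum_{k\geq1}e^{-k^2A}\leq\Theta_2.
\]
This is (\ref{eq:t4}).

Finally let $N\geq5$, $v=\kappa_Ne^{-a^2A}$ and $\beta=\kappa_N^{2/a}$. Comparing the series term by term, we see that (\ref{eq:t5}) follows once $m_\ell e^{-2a\ell A}(1-v)\leq2$ for all $\ell\geq1$. For $s,v>0$ we have $v^s(1-v)\leq v^s\log(1/v)\leq1/(es)$. Taking $s=2\ell/a$ and using Lemma \ref{lem:mult}(i), we get
\[
m_\ell e^{-2a\ell A}(1-v)=m_\ell\beta^{-\ell}v^s(1-v)\leq\frac N{2e}\Bigl(\frac a\beta\Bigr)^\ell .
\]
We now apply Lemma \ref{lem:kappa}(ii). If $N=5$ then $\beta\geq3/2=a$, and the right-hand side is at most $5/(2e)$. If $N\geq6$ then $\beta\geq4a^2/e^2\geq a$, and it is at most $eN/(8a)\leq3e/8$. Both numbers are less than $2$. \fin

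\section{The best constant}

\begin{theorem}
{\bf (best constant)} Let $\Omega\subset\R^N$, $N\geq3$, be a bounded domain containing the origin, let $D=\sup_\Omega|x|$ and $\lambda=((N-2)/2)^2$. Then for all $t>0$ and $x,y\in\Omega$
\[
K(t,x,y)\leq C_N\,(4\pi t)^{-\frac N2}\Bigl(\frac{D^2}{|x||y|}\Bigr)^{\frac{N-2}2},\qquad
C_N=\begin{cases}1,&N=3,4,\\ \kappa_N,&N\geq5,\end{cases}
\]
where $\kappa_N$ is given by (\ref{eq:kappa}).\\
{\rm (i)} If $N=3,4$, there is no $\Omega$ for which $C_N$ can be lowered.\\
{\rm (ii)} If $N\geq5$, then $C_N>1$, and it cannot be lowered for $\Omega=B_D$.
\label{thm:best}
\end{theorem}
{\em Proof.} By domain monotonicity, scaling and (\ref{eq:sg}), it suffices to prove the estimate for $\Omega=B_1$ and $x=y$. Let $r=|x|$ and $\nu_\ell^2=\ell(\ell+2a)$. By (\ref{eq:sep}), the function $\Phi(t,r)=(4\pi t)^{N/2}r^{N-2}K(t,x,x)$ is given by
\begin{equation}
\Phi=\frac12\Gamma(a+1)(4t)^{a+1}\int\Theta_N\,d\mu=\frac12\Gamma(a+1)(4t)^{a+1}\sum_{\ell\geq0}m_\ell\,q_{\nu_\ell}(t,r).
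\label{eq:Phi}
\end{equation}
We must show that $\Phi\leq C_N$. By Lemma \ref{lem:kappa}, $C_N=\max\{1,\kappa_N\}$.

{\em (1) Case $t\leq1/4$.} The function $t\mapsto t(1-e^{-(1-r)^2/t})$ is increasing, and
\[
-\log r\geq\frac{2(1-r)}{1+r}\geq2(1-r)^2.
\]
Hence (\ref{eq:flat}) with $n=2$ gives
\begin{equation}
2t\int\Theta_2\,d\mu\leq1,\qquad 8t^2\int\Theta_2\,d\mu\leq1-e^{-4(1-r)^2}\leq1-r^2.
\label{eq:disc}
\end{equation}
Adding (\ref{eq:flat}) with $n=4$ to the second inequality, we obtain
\begin{equation}
8t^2\int(\Theta_2+e^{-A}\Theta_4)\,d\mu\leq(1-r^2)+r^2=1.
\label{eq:four}
\end{equation}
For $N=4$, inequalities (\ref{eq:t4}) and (\ref{eq:four}) give $\Phi\leq1$. For $N=3$, (\ref{eq:t3}) and the Cauchy-Schwarz inequality give
\[
\Phi=4t^{3/2}\int\frac{\sqrt\pi}2\Theta_3\,d\mu\leq\Bigl(2t\int\Theta_2\,d\mu\Bigr)^{\frac12}\Bigl(8t^2\int(\Theta_2+e^{-A}\Theta_4)\,d\mu\Bigr)^{\frac12}\leq1.
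\]
For $N\geq5$ we use (\ref{eq:t5}), (\ref{eq:disc}), and (\ref{eq:flat}) with $n=N$. Since $a>1$ and $\Gamma(a+1)\leq\kappa_N$,
\[
\Phi\leq\Gamma(a+1)(4t)^{a-1}(1-r^2)+\kappa_Nr^{2a}\leq\kappa_N.
\]

{\em (2) Case $t\geq1/4$.} We claim that
\begin{equation}
\sum_{\ell\geq0}m_\ell\,q_{\nu_\ell}(t,r)\leq q_0(t,0).
\label{eq:centre}
\end{equation}
By (\ref{eq:q0}) and (\ref{eq:Phi}) this implies $\Phi\leq\kappa_N$.

Put $t_1=j^{-2}<1/4$ and $z=r^2/(2t_1)=j^2r^2/2$. From $J_0(s)=\prod_k(1-s^2/j_k^2)$ and $\sum_kj_k^{-2}=1/4$ we get $J_0(jr)^2\leq e^{-z}$. As $|J_0|\leq1$, it follows from (\ref{eq:q0}) that
\begin{equation}
q_0(t,r)\leq q_0(t,0)-c_1e^{-j^2t}(1-e^{-z}).
\label{eq:gain}
\end{equation}
Now let $\ell\geq1$. Since $\mu$ is carried by $[t,\infty)$, formula (\ref{eq:mu}) gives
\[
q_{\nu_\ell}(t,r)\leq e^{-2a\ell t}q_\ell(t,r)\leq e^{-a\ell/2}q_\ell(t,r).
\]
Moreover $L_\ell\geq L_1\geq j_*^2$. We combine these facts with Lemma \ref{lem:mult}(ii), with (\ref{eq:half}) at time $t_1$, and with $2\sum_{\ell\geq1}I_\ell(z)=e^z-I_0(z)\leq e^z-1$. The result is
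\begin{equation}
\sum_{\ell\geq1}m_\ell\,q_{\nu_\ell}(t,r)\leq3.6\,e^{-j_*^2(t-t_1)}\sum_{\ell\geq1}q_\ell(t_1,r)\leq0.9\,j^2e^{-j_*^2(t-t_1)}(1-e^{-z}).
\label{eq:loss}
\end{equation}
At $t=1/4$ we have
\[
0.9\,j^2e^{-j_*^2(t-t_1)}<1.68<1.74<c_1e^{-j^2t},
\]
and the left-hand side decays faster in $t$ than the right-hand side. So the sum of (\ref{eq:gain}) and (\ref{eq:loss}) yields (\ref{eq:centre}).

{\em (3) Optimality.} In any domain $K\geq p$, and $(4\pi t)^{N/2}p(t,x,x)\to1$ as $t\to0$. Letting then $|x|\to D$, we see that the constant is at least $1$. In the ball, keep only the term $\ell=0$ in (\ref{eq:Phi}) and let $r\to0$. This shows that the constant is at least $\kappa_N$. \fin

\noindent{\bf Remark.} The two candidates for the constant have different origins. The value $1$ is approached near the farthest boundary point as $t\to0$, whereas $\kappa_N$ is approached at the singularity, at a positive time. We do not determine the best constant for subcritical $\lambda$, nor for an individual domain other than a centered ball when $N\geq5$.

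\section{Two-sided heat kernel estimates}

In the rest of the paper $0<\lambda\leq a^2$, and $\alpha\in(0,a]$ solves $\alpha(2a-\alpha)=\lambda$. The domain $\Omega$ is bounded and contains the origin, and is otherwise arbitrary. After a dilation we may assume that $B_4\subset\Omega$. Constants may depend on $\Omega$ and $\lambda$, and on $T$ when the time is restricted to $(0,T]$. We write $t\wedge1=\min\{t,1\}$.

\subsection{Estimates near the origin}

We need a bound for the kernel $K_\infty$ of $-\Delta-V$ on $\R^N$. The upper estimate with a non-sharp Gaussian can be found in \cite{HZ}. We require the exact Gaussian, and so we include a proof. The variable $\xi$ used in it is the parabolic coordinate of Coulomb scattering.

\begin{lemma}
For all $t>0$ and $x,y\neq0$,
\[
K_\infty(t,x,y)\asymp\Bigl(1+\frac t{|x||y|}\Bigr)^\alpha g(t,x-y).
\]
\label{lem:whole}
\end{lemma}
{\em Proof.} Let $F=K_\infty/g\geq1$ and $z=|x||y|/(2t)$, and let $\theta$ be the angle between $x$ and $y$. Separation of variables gives
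\[
F=(2\pi)^{a+1}z^{-a}e^{-z\cos\theta}\sum_{\ell\geq0}I_{\sqrt{(\ell+a)^2-\lambda}}(z)\,Z_\ell(\theta),
\]
where $Z_\ell$ are the zonal harmonics, $Z_0=|S^{N-1}|^{-1}$ and $|Z_\ell|\leq m_\ell Z_0$. The first order occurring is $a-\alpha$. Thus $z^\alpha F$ is a positive continuous function of $(z,\theta)\in[0,\infty)\times[0,\pi]$, and it remains to bound $F$ from above for large $z$.

Fix $y$. The quotient $F_n$ formed with $V_n$ in place of $V$ satisfies $1\leq F_n\leq\min\{F,e^{nt}\}$ and
\[
\cL F_n=V_nF_n,\qquad\cL=\partial_t-\Delta_x+\frac{x-y}t\cdot\nabla_x.
\]
Let $\xi=(|x||y|+x\cdot y)/(2t)\in[0,2z]$. We have $\partial_t\xi=-\xi/t$, $x\cdot\nabla\xi=\xi$, $y\cdot\nabla\xi=|y|\xi/|x|$, $|\nabla\xi|^2=2z\xi/|x|^2$ and $\Delta\xi=(N-1)z/|x|^2$. Therefore
\[
\cL f(\xi)=-\frac z{|x|^2}\bigl(2\xi f''+(N-1+2\xi)f'\bigr).
\]
The choice $f(\xi)=1+(2+\xi)^{-1/2}\in[1,2]$ gives
\[
\cL f(\xi)\geq\frac{z}{4|x|^2\sqrt{2+\xi}}\geq\frac{2\lambda}{|x|^2}\geq V_nf(\xi),\qquad z\geq z_0,
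\]
for some $z_0=z_0(\lambda)$.

Let $M=\max\{2,\sup_{z=z_0}F\}$ and let $\epsilon>0$ satisfy $e^{n\epsilon}\leq2$. On the set $\{z>z_0,\ \epsilon<t<T\}$ the function $Mf(\xi)-F_n$ is a bounded supersolution for $\cL-V_n$, and it is non-negative on the parabolic boundary. Since $V_n$ is bounded and the drift grows linearly, the maximum principle applies and gives $F_n\leq2M$ there. We let $\epsilon\to0$, $T\to\infty$ and $n\to\infty$. \fin

By the lemma, $\int_\Omega K(t,x,x)\,dx<\infty$. Hence $E$ is an eigenvalue of $H$, with a positive eigenfunction. In order to treat all times at once we introduce a bounded potential with the same first eigenvalue. Let
\[
W=\gamma\ \mbox{ in }B_1,\qquad W=V\ \mbox{ in }\Omega\setminus B_1.
\]
The first Dirichlet eigenvalue of $-\Delta-W$ is continuous in the constant $\gamma$, is at least $E$ for $\gamma=0$, and tends to $-\infty$ as $\gamma\to\infty$. We fix $\gamma\geq0$ for which it equals $E$, and denote by $\tp$ the Dirichlet heat kernel of $-\Delta-W$ on $\Omega$. Note that
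\begin{equation}
p\leq\tp\leq e^{t\|W\|_\infty}p,
\label{eq:pp}
\end{equation}
so that $\tp$ and $p$ are interchangeable for $t\leq T$.

\begin{lemma}
Let $|x|,|y|\leq1$ and $T>0$. Then $\tp(t,x,y)\asymp g(t,x-y)$ for $t\leq T$, and $\tp(t,x,y)\asymp e^{-Et}$ for $t\geq T$. Moreover
\[
K(t,x,y)\asymp\Bigl(1+\frac{t\wedge1}{|x||y|}\Bigr)^\alpha\tp(t,x,y),\qquad t>0.
\]
\label{lem:near}
\end{lemma}
{\em Proof.} Let $X$ be the Brownian motion generated by $\Delta$, and $\tau$ its exit time from $B_4$. The process $|X_s|^{-\alpha}\exp\int_0^sV(X_u)du$ is a positive local martingale, so $\E_x\exp\int_0^\tau V(X_u)du\leq(4/|x|)^\alpha$. For $t\leq1$ the strong Markov property and Lemma \ref{lem:whole} give
\begin{align*}
0\leq(K_\infty-K)(t,x,y)&\leq\Bigl(\frac4{|x|}\Bigr)^\alpha\sup_{s\leq t,\,|w|=4}K_\infty(s,w,y)\\
&\leq C(|x||y|)^{-\alpha}e^{-2/t}.
\end{align*}
On the other hand $K_\infty(t,x,y)\geq c(|x||y|)^{-\alpha}e^{-1/t}$. Hence $K\asymp K_\infty$ for $t\leq t_0$, with some small $t_0>0$.

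For $t\geq t_0$, the upper bound $K(t,x,y)\leq Ce^{-Et}(|x||y|)^{-\alpha}$ follows from (\ref{eq:sg}). Since $K(t_0/2,x,u)\geq c|x|^{-\alpha}$ for $u\in B_1$, the semigroup property and the positivity of the first eigenfunction give
\[
K(t,x,y)\geq c(|x||y|)^{-\alpha}\langle e^{-(t-t_0)H}1_{B_1},1_{B_1}\rangle\geq c'e^{-Et}(|x||y|)^{-\alpha}.
\]

The first argument, with $\lambda=\alpha=0$, shows that $p\asymp g$ for small $t$, and hence $\tp\asymp g$ by (\ref{eq:pp}). The second then shows that $\tp\asymp e^{-Et}$ for the remaining $t$. All assertions follow. \fin

\subsection{Arbitrary bounded domains}

\begin{theorem}
{\bf (arbitrary domains, all times)} Let $t>0$ and $x,y\in\Omega$ with $|x|\leq|y|$.\\
{\rm (i)} If $|y|\leq1$ or $|x|\geq1/2$, then
\[
K(t,x,y)\asymp\Bigl(1+\frac{t\wedge1}{|x||y|}\Bigr)^\alpha\tp(t,x,y).
\]
{\rm (ii)} If $|x|<1/2$ and $|y|>1$, then
\[
K(t,x,y)\asymp\tp(t,x,y)+|x|^{-\alpha}\int_0^{t\wedge1}\sigma^{\frac\alpha2-1}\tp(t-\sigma,x,y)\,d\sigma.
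\]
{\rm (iii)} The upper bound in {\rm (i)} holds for all $x,y\in\Omega$.\\
For $t\leq T$ one may replace $\tp$ by $p$ throughout.
\label{thm:two}
\end{theorem}
{\em Proof.} We extend all kernels by zero to $t\leq0$. Let $|y|>1$ and let $\tau$ now be the hitting time of $\partial B_1$. We denote by $\pi_y$ the distribution of $(\tau,X_\tau)$ for the motion started at $y$, killed on leaving $\Omega$, and weighted by $\exp\int_0^\tau V(X_u)du$. This measure is finite on bounded time intervals. Let $K^e$ be the Dirichlet heat kernel of $-\Delta-V$ on $\Omega\setminus\overline{B_1}$, extended by zero. Since $W=V$ outside $B_1$, the strong Markov property gives
\begin{equation}
\begin{aligned}
K(t,x,y)&=K^e(t,x,y)+\int K(t-s,x,w)\,d\pi_y(s,w),\\
\tp(t,x,y)&=K^e(t,x,y)+\int\tp(t-s,x,w)\,d\pi_y(s,w),
\end{aligned}
\label{eq:hit}
\end{equation}
with the same $K^e$ and $\pi_y$ in both lines.

(i) The case $|y|\leq1$ is Lemma \ref{lem:near}. That lemma and (\ref{eq:hit}) give $K\asymp\tp$ when $1/2\leq|x|\leq1<|y|$. By symmetry, $K(t,x,w)\asymp\tp(t,x,w)$ when $|x|>1=|w|$. A second application of (\ref{eq:hit}) gives $K\asymp\tp$ when $|x|,|y|>1$.

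(iii) For $|x|<1/2$ and $|y|>1$ the term $K^e$ vanishes, and Lemma \ref{lem:near} gives
\begin{equation}
K(t,x,y)\asymp\int\Bigl(1+\frac{(t-s)\wedge1}{|x|}\Bigr)^\alpha\tp(t-s,x,w)\,d\pi_y(s,w).
\label{eq:rep}
\end{equation}
It remains to use $t-s\leq t$ and the boundedness of $|y|$.

(ii) We first show that for $|x|<1/2$, $|w|=1$ and $t>0$,
\begin{equation}
\int_0^1\sigma^{\frac\alpha2-1}\tp(t-\sigma,x,w)\,d\sigma\asymp(t\wedge1)^\alpha\,\tp(t,x,w).
\label{eq:frac}
\end{equation}
For $t\geq2$ both sides are comparable to $e^{-Et}$. For $t\leq2$ we may replace $\tp$ by $g$. With $u=\sigma/(t-\sigma)$ and $\delta=|x-w|\in[1/2,3/2]$,
\[
\frac{g(t-\sigma,x-w)}{g(t,x-w)}=(1+u)^{N/2}e^{-\delta^2u/4t},\qquad0<\sigma<t.
\]
This ratio is at most $Ce^{-u/32t}\leq Ce^{-\sigma/32t^2}$, and it is bounded below by a positive constant when $\sigma\leq t^2/4$. Integration in $\sigma$ proves (\ref{eq:frac}).

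We now expand the first factor in (\ref{eq:rep}) as $1+|x|^{-\alpha}((t-s)\wedge1)^\alpha$, up to constants, and insert (\ref{eq:frac}). Interchanging the integrals and using (\ref{eq:hit}) for $\tp(t-\sigma,x,y)$ gives (ii).

The last assertion of the theorem follows from (\ref{eq:pp}). \fin

\section{The product formula}

\subsection{A necessary and sufficient condition}

Consider the following condition on $\Omega$, which does not involve $\lambda$: there is a constant $C$ such that
\begin{equation}
p(2t,0,y)\leq e^{C/t}p(t,0,y)\quad\mbox{for all small $t>0$ and all }y\in\Omega.
\label{eq:G}
\end{equation}
By the semigroup property it implies, for these $t$,
\begin{equation}
p(s+t,0,y)\leq e^{C/t}p(s,0,y),\qquad s\geq t.
\label{eq:G2}
\end{equation}
Iterating, we see that (\ref{eq:G}) extends to any bounded range of $t$, with a larger $C$.

\begin{theorem}
{\bf (product formula)} If (\ref{eq:G}) holds, then (\ref{eq:prod}) holds for every $T>0$. Conversely, if (\ref{eq:prod}) holds for some $T>0$, then (\ref{eq:G}) holds.
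\label{thm:prod}
\end{theorem}
{\em Proof.} For $|y|\leq1$, inequality (\ref{eq:G}) is automatic by Lemma \ref{lem:near}. In view of Theorem \ref{thm:two} we may therefore assume, in both directions, that $|x|<1/2$ and $|y|>1$. For $\epsilon\in(0,1)$ let $S_1(x)$ and $S_2(x)$ be the integrals of $g(t-s,x-w)\,d\pi_y(s,w)$ over $\{0<t-s<\epsilon t\}$ and $\{t-s\geq\epsilon t\}$ respectively. By (\ref{eq:hit}) and Lemma \ref{lem:near},
\begin{equation}
p(t,x,y)\asymp S_1(x)+S_2(x),
\label{eq:SS}
\end{equation}
with constants independent of $\epsilon$.

Assume (\ref{eq:G}), and let $m$ be the $\pi_y$-measure of $\{s<t\}$. By (\ref{eq:hit}) at time $2t$ we have $p(2t,0,y)\geq ce^{-1/4t}m$. Since $|x-w|\geq1/2$,
\[
S_1(x)\leq Cm\,e^{-1/(32\epsilon t)}\leq\exp\Bigl(\frac{C'}t-\frac1{32\epsilon t}\Bigr)\bigl(S_1(0)+S_2(0)\bigr),
\]
where $C'$ does not depend on $\epsilon$. We fix $\epsilon$ so small that the exponential is at most $1/2$ for all $t\leq T$. Then $S_1(0)\leq S_2(0)$, and hence $S_1(x)\leq S_2(0)$.

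If $|x|\geq t$, the lower bound in (\ref{eq:prod}) follows from $K\geq p$. If $|x|\leq t$, then $\bigl||x-w|^2-1\bigr|\leq3t$, so that $S_2(x)\asymp S_2(0)$. Thus $p(t,x,y)\leq CS_2(x)$, and (\ref{eq:rep}) gives
\[
K(t,x,y)\geq c\,(t/|x|)^\alpha S_2(x)\geq c'(t/|x|)^\alpha p(t,x,y).
\]
The upper bound in (\ref{eq:prod}) is Theorem \ref{thm:two}(iii).

Conversely, assume (\ref{eq:prod}) and let $t\leq T\wedge1$. We multiply (\ref{eq:prod}) and (\ref{eq:rep}) by $|x|^\alpha$ and let $x\to0$. This gives
\[
c\,t^\alpha\bigl(S_1(0)+S_2(0)\bigr)\leq\int(t-s)^\alpha g(t-s,w)\,d\pi_y\leq t^\alpha\bigl(\epsilon^\alpha S_1(0)+S_2(0)\bigr),
\]
the integral being taken over $s<t$. Choose $\epsilon$ with $\epsilon^\alpha\leq c/2$ and $(1-\epsilon/2)^k=1/2$ for some integer $k$. Then $p(t,0,y)\leq CS_2(0)$. For $t-s\geq\epsilon t$ we have
\[
g(t-s,w)\leq e^{1/(2\epsilon t)}g(t-\epsilon t/2-s,w).
\]
Hence $p(t,0,y)\leq e^{C/t}p((1-\epsilon/2)t,0,y)$ by (\ref{eq:SS}). Applying this $k$ times we obtain (\ref{eq:G}). \fin

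\begin{corollary}
{\bf (inner uniform domains)} Let $\Omega$ be inner uniform, for instance Lipschitz, and let $E_0$ be the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$. Then for all $t>0$ and $x,y\in\Omega$
\[
K(t,x,y)\asymp\Bigl(1+\frac{t\wedge1}{|x||y|}\Bigr)^\alpha e^{(E_0-E)t}\,p(t,x,y).
\]
\end{corollary}
{\em Proof.} Let $\psi$ be the first Dirichlet eigenfunction and $d_\Omega$ the inner distance. Lierl and Saloff-Coste \cite[Theorem 1.1]{LS} proved that, for $t\leq1$, the kernel $p$ lies between two expressions of the form
\[
c\,t^{-N/2}\frac{\psi(x)\psi(y)}{\psi(x_{\sqrt t})\psi(y_{\sqrt t})}\,e^{-c'd_\Omega(x,y)^2/t},
\]
where $x_r\in\Omega$ is a point at distance at least a fixed multiple of $r$ from $\partial\Omega$. The functions $\psi$ and $d_\Omega$ are bounded. A Harnack chain along an inner uniform curve shows that $\psi(x_r)$ is bounded below by a constant times a power of $r$. Hence
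\[
e^{-C/t}\psi(x)\psi(y)\leq p(t,x,y)\leq e^{C/t}\psi(x)\psi(y),\qquad t\leq1.
\]
This implies (\ref{eq:G}), so Theorem \ref{thm:prod} proves the assertion for $t\leq2$.

In particular $K(1,x,y)\asymp h(x)h(y)$, where $h=|x|^{-\alpha}\psi\in L^2(\Omega)$. For $t\geq2$ we get
\[
K(t,x,y)\asymp h(x)h(y)\langle e^{-(t-2)H}h,h\rangle\asymp e^{-Et}h(x)h(y).
\]
In the same way $p(t,x,y)\asymp e^{-E_0t}\psi(x)\psi(y)$, and the result follows. \fin

\noindent{\bf Remarks. 1.} For a ball, $p$ is known up to a multiplicative constant by the work of Ma{\l}ecki and Serafin \cite{MaS}. The corollary then makes $K$ fully explicit.\\
{\bf 2.} When $y$ stays away from the origin, the singularity is felt only for $|x|$ of order $t$ or less, and not for $|x|$ of order $\sqrt t$. This cannot be seen in \cite{FMT1}, where the difference is absorbed by the Gaussian factors.

\subsection{A domain without the product formula}

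We finally show that the integral in Theorem \ref{thm:two}(ii) cannot be dispensed with. The idea of packing long thin tubes into a bounded set comes from the example of Cranston and McConnell \cite{CM} on the lifetime of conditioned Brownian motion.

\begin{proposition}
For every $N\geq3$ there is a bounded domain containing the origin in which (\ref{eq:prod}) fails for all $T>0$ and all $\lambda\in(0,a^2]$.
\label{prop:ex}
\end{proposition}
{\em Proof.} For $k\geq N$ consider the disjoint cubes
\[
Q_k=5e_1+2^{-k}\bigl([2,3]\times[0,1]^{N-1}\bigr)\subset B_6\setminus B_4.
\]
Divide $Q_k$ into $n_k^N$ equal cells, where $n_k=8^k$. Order the cells so that consecutive ones share a face and the first has a face on $\{x_N=0\}$. We call the relative interiors of these faces {\em doors}. Let $\Sigma$ consist of the point $5e_1$ and the boundaries of all the cells, with the doors removed. Then $\Omega=B_7\setminus\Sigma$ is a bounded domain. Let $y_k$ be the center of the last cell of $Q_k$, and $\rho_k=d_\Omega(0,y_k)$.

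A path in $\Omega$ from $0$ to $y_k$ enters every cell of $Q_k$, and an arc shorter than the side of a cell enters at most $2^N$ of them. Hence
\begin{equation}
\rho_k\geq c\,2^{-k}n_k^{N-1},\qquad\mbox{so that}\qquad\rho_k^2/n_k^N\geq c^2\,2^k.
\label{eq:rho}
\end{equation}

Suppose that (\ref{eq:G}) holds, and fix a small $t$ in (\ref{eq:G2}). The Gaussian bound in the inner distance \cite[Section 3.2]{D} states that $p(s,0,y_k)\leq Cs^{-N/2}e^{-\rho_k^2/5s}$. We use it for $s\leq2t$ and iterate (\ref{eq:G2}) for larger $s$. This gives
\[
p(s,0,y_k)\leq Ce^{Cs}e^{-\rho_k^2/12t},\qquad s>0,
\]
with $C$ independent of $k$ and $s$. For $\eta$ large, the function $G(y)=\int_0^\infty e^{-\eta s}p(s,0,y)\,ds$ therefore satisfies $G(y_k)\leq Ce^{-\rho_k^2/12t}$.

On the other hand, $G$ is a positive solution of $\Delta G=\eta G$ in $\Omega\setminus\{0\}$. The point $y_k$ can be joined to $-e_N$ by a Harnack chain of at most $Cn_k^N$ balls, which follows the centers of the cells and then continues in $\{x_N<0\}$. Hence $G(y_k)\geq e^{-Cn_k^N}$. For large $k$ the two bounds contradict (\ref{eq:rho}). So (\ref{eq:G}) fails, and Theorem \ref{thm:prod} completes the proof. \fin

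\end{document}
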